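\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\I}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bF}{{\bar F}}
\newcommand{\bQ}{{\bar Q}}
\newcommand{\bpsi}{{\bar\psi}}
\newcommand{\bn}{{\bar\nabla}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cQ}{{\cal Q}}
\begin{document}
\begin{center}
{\Large\bf 2k-dimensional N=8 supersymmetric quantum mechanics\\[4pt]
with operator-valued Fayet-Iliopoulos terms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We quantize the $N=8$ mechanics of $k$ multiplets {\bf (2,\;8,\;6)} on an arbitrary non-flat special K\"ahler manifold of rigid type. The Fayet-Iliopoulos constants are replaced by arbitrary operator-valued functions, and an arbitrary gauge field is added. We find necessary and sufficient conditions for the eight supercharges to span the odd part of a Lie superalgebra, and we solve them completely. There are three families. The first has $N=8$ Poincar\'e supersymmetry with central charges. It contains the model of Bellucci, Krivonos, Nersessian and Shcherbakov and, for $k\geq 2$, extensions of it with non-commuting Fayet-Iliopoulos parameters. The second consists of $7(k+1)$ types of massive models, which realize $su(4|1)$, $osp(2|4)$, $su(2|1)\oplus su(2|1)$ and $su(2|2)$. The third has $osp(2|4)$ supersymmetry and contains a K\"ahler oscillator with eight supercharges, which needs no additional degrees of freedom. Each family exists for every prepotential.

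\section{Introduction}

Eight supercharges restrict a mechanical system strongly, but still leave room for an arbitrary function in its kinetic term. The standard example is the one-dimensional relative of $N=2$, $d=4$ gauge theory, whose target space is a special K\"ahler manifold of rigid type \cite{Freed}. The free motion on this manifold was supersymmetrized in \cite{BKN}. It is much less clear which interactions can be added.

Bellucci, Krivonos, Nersessian and Shcherbakov \cite{BKNS} constructed this supersymmetric quantum mechanics (SQM) for $k$ multiplets {\bf (2,\;8,\;6)} with $12k$ real electric and magnetic Fayet-Iliopoulos (FI) constants. They showed that the Dirac brackets of the supercharges give the $N=8$ Poincar\'e superalgebra with central charges. The operator version was left as an open problem there and in \cite{BKS}. Potentials without central charges were later derived covariantly by Krivonos, Nersessian and Shmavonyan \cite{KNS}.

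Other interactions deform the superalgebra. Ivanov, Lechtenfeld and Sidorov developed $su(2|2)$ and $su(4|1)$ mechanics, including models of one {\bf (5,\;8,\;3)} or one {\bf (8,\;8,\;0)} multiplet \cite{ILS1,ILS2}. A constant magnetic field on the special K\"ahler manifold leads to $su(4|1)$ \cite{ILS3,INSS}. The K\"ahler oscillator, whose potential is the squared gradient of a K\"ahler potential, was supersymmetrized in \cite{BN,INSS} with four supercharges. The superalgebra $su(2|1)\oplus su(2|1)$ occurs in matrix models with a flat target \cite{KP}, and $N=8$ models with spin variables have recently been built on the {\bf (1,\;8,\;7)} multiplet \cite{IS}.

The special K\"ahler models in this list were obtained one at a time, at the level of Lagrangians or Poisson brackets. One would like a construction which
\begin{itemize}
\item works at the operator level for every $k$ and every prepotential,
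\item allows potentials, gauge fields and additional bosonic variables together,
\item does not prescribe the superalgebra,
\item comes with a proof that the resulting list of models is complete.
\end{itemize}
We give such a construction here. The idea is to keep the form of the supercharges of \cite{BKNS}, but to let the FI parameters be operators which may depend on the point and need not commute.

In Subsection \ref{sQ} we define the supercharges, and in Subsection \ref{sA} we compute their anticommutators with no restriction on the couplings. Subsection \ref{sC} contains the main result, the necessary and sufficient closure conditions \p{main}. They are solved in Subsection \ref{sM}. As far as we know, the classification is new, and so are the following solutions: the K\"ahler oscillator with eight supercharges, the other $osp(2|4)$ and $su(2|1)\oplus su(2|1)$ models with a general prepotential, the massive couplings of two different types of multiplets, and the extension of \cite{BKNS} by non-commuting FI parameters.

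\section{N=8 SQM with operator-valued FI terms}

We work on a connected domain of special coordinates $z^A$, $A=1,\ldots,k$. All operator relations are identities between differential operators acting on smooth wave functions.

\subsection{Supercharges}\label{sQ}

Let $F(z)$ be holomorphic, and let subscripts on $F$ denote derivatives. We assume that the metric
$$
g_{AB}=F_{AB}+\bF_{AB}
$$
is positive definite and not flat, i.e.\ $F_{ABC}\not\equiv0$. Antiholomorphic indices are raised with $g^{AB}$, as in $\bn^A$ and $\bF^{ABC}$. The Christoffel symbols are $\Gamma^C_{AB}=g^{CD}F_{ABD}$. Hence $\nabla_AF_{BCD}$ is totally symmetric, $\nabla_A\bF^{BCD}=0$, and
\be\label{curv}
[\bn^B,\nabla_A]\,u_C=R^{BD}_{AC}\,u_D,\qquad R^{BD}_{AC}=F_{ACE}\bF^{BDE}.
\ee

As in four dimensions \cite{ADFT}, magnetic and electric parameters are combined into vectors $v=(y^A,p_A)$ of the space $V=\mathbb{R}^{2k}$, with the symplectic form $\Omega(v,v')=y^Ap'_A-p_Ay'^A$. Put $\Pi=(z^A,\I F_A)$ and
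\be\label{u}
u_A(v)=F_{AB}y^B+\I p_A=\I\,\Omega(\partial_A\Pi,v),\qquad
\bu^A(v)=g^{AB}\left(\bF_{BC}y^C-\I p_B\right).
\ee
Extended complex-linearly, $u_A$ and $\bu^A$ are coordinates on $V\otimes\mathbb{C}$. Direct substitution gives
\be\label{u1}
\begin{gathered}
u_B(\partial_A\Pi)=0,\qquad \bu^B(\partial_A\Pi)=\delta_A^B,\\
\bu^A(v)u_A(v')-\bu^A(v')u_A(v)=\I\,\Omega(v,v'),
\end{gathered}
\ee
and, for a $V$-valued function $v$,
\be\label{u2}
\nabla_Au_B(v)=F_{ABC}\,\bu^C(v)+u_B(\nabla_Av),\qquad
\nabla_A\bu^B(v)=\bu^B(\nabla_Av).
\ee

We use the $SU(4)$ covariant notation of \cite{ILS2,INSS}, with $I,J,\ldots=1,\ldots,4$ and $m,n,l=1,\ldots,6$. The antisymmetric $4\times4$ matrices $\gamma_m$ satisfy
$$
\bar\gamma_m^{IJ}\equiv(\gamma_{mIJ})^*=\tfrac12\epsilon^{IJKL}\gamma_{mKL},\qquad
\gamma_m\gamma_n^\dagger=\delta_{mn}+\gamma_{mn},
$$
where the $\gamma_{mn}=-\gamma_{nm}$ span $su(4)$. We need the standard identities
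\be\label{gam}
\gamma_{mIJ}\gamma_{mKL}=2\epsilon_{IJKL},\qquad
\gamma_{mn}\gamma_l+\gamma_l\gamma_{mn}^T=2\left(\delta_{ln}\gamma_m-\delta_{lm}\gamma_n\right).
\ee
The fermions obey $\{\psi^A_I,\bpsi_B^J\}=\delta^A_B\delta_I^J$, with $(\psi^A_I)^\dagger=g^{AB}\bpsi_B^I$. Their bilinears are decomposed as
\be\label{rho}
\begin{gathered}
(\rho^A_B)_I{}^J=\tfrac12[\psi^A_I,\bpsi_B^J],\qquad
\rho^A_B=\tfrac14\nu^A_B+\tfrac14\gamma_{mn}(\Sigma^A_B)_{mn},\\
\nu^A_B=\tr\rho^A_B,\qquad (\Sigma^A_B)_{mn}=-\tfrac12\tr\left(\gamma_{mn}\rho^A_B\right).
\end{gathered}
\ee
We write $\rho=\rho^A_A$ and $\Sigma=\Sigma^A_A$, so that $[\Sigma_{mn},\psi^A]=-\frac12\gamma_{mn}\psi^A$.

Wave functions take values in the product of the fermionic Fock space and an inner product space $E$, which may be infinite-dimensional. From now on $\nabla$ includes the spin connection on the first factor and an arbitrary unitary connection on $E$. In the holomorphic frame the spin connection is $-\Gamma^C_{AB}\nu^B_C\,dz^A$, which corresponds to the Weyl ordering of supercharges proposed in \cite{Smilga}. On wave functions,
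\be\label{B}
[\nabla_A,\nabla_B]=\cB_{AB},\qquad [\bn^B,\nabla_A]=\cB_A^B+R^{BD}_{AC}\,\nu^C_D,
\ee
where $\cB$ is the field strength on $E$.

The FI parameters are six vectors $q_m=(y^A_m,p_{mA})$. Their components are arbitrary Hermitian operators on $E$, depending smoothly on $z,\bz$. We fix a superselection sector: at each point, a polynomial in the components which commutes with all of them acts as a number. With $u_{mA}=u_A(q_m)$ and $\bu^A_m=\bu^A(q_m)$, the supercharges and their adjoints are
\be\label{Q}
\begin{aligned}
Q_I&=\psi^A_I\nabla_A+\gamma_{mIJ}\,\bu^A_m\bpsi^J_A
-\tfrac16\epsilon_{IJKL}\bF^{ABC}\bpsi^J_A\bpsi^K_B\bpsi^L_C,\\
\bQ^I&=-\bpsi^I_A\bn^A+\bar\gamma_m^{IJ}u_{mA}\psi^A_J
+\tfrac16\epsilon^{IJKL}F_{ABC}\psi^A_J\psi^B_K\psi^C_L .
\end{aligned}
\ee
The three terms of $Q_I$ will be called $D_I$, $Y_I$ and $X_I$.

The supercharges of \cite{BKNS} correspond, up to normalization, to $E=\mathbb{C}$, $\cB=0$ and constant $q_m$. In the notation of that paper, $\psi_I$ splits into $(\psi^a,\xi^\alpha)$, the vector $y_m$ into $(M^{a\alpha},m,\bar m)$, and $p_m$ into $(N^{a\alpha},n,\bar n)$.

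Let $\cQ$ be the complex linear span of the $Q_I$ and $\bQ^I$. We say that the supercharges \emph{close} if
\be\label{close}
[\{\cQ,\cQ\},\cQ]\subset\cQ .
\ee
By the Jacobi identity, this means exactly that $\{\cQ,\cQ\}\oplus\cQ$ is a Lie superalgebra.

\subsection{Anticommutators}\label{sA}

For arbitrary $q_m$ and $\cB$ the first anticommutator is
\be\label{QQ}
\begin{aligned}
\{Q_I,Q_J\}={}&\cB_{AB}\psi^A_I\psi^B_J
+(\nabla_A\bu^B_m)\left[\gamma_{mJK}(\rho^A_B)_I{}^K+\gamma_{mIK}(\rho^A_B)_J{}^K\right]\\
&+[\bu^A_m,\bu^B_n]\,\gamma_{mIK}\gamma_{nJL}\,\bpsi^K_A\bpsi^L_B .
\end{aligned}
\ee
Indeed, $\{Y_I,X_J\}$ and $\{X_I,X_J\}$ vanish. The whole of $\{D_I,X_J\}$ is antisymmetric in $I,J$ and drops out. The same holds for the derivative term and the ordering term in $\{D_I,Y_J\}$.

To write the second anticommutator we introduce
\be\label{ZW}
\begin{gathered}
Z_{mn}=\tfrac12\{\bu^A_m,u_{nA}\}-\tfrac12\{\bu^A_n,u_{mA}\},\qquad
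(W_A^B)_{mn}=[u_{mA},\bu^B_n],\\
\Delta_I{}^J=u_B(\nabla_Aq_m)\,\bar\gamma_m^{JK}\psi^A_I\psi^B_K .
\end{gathered}
\ee
Then
\be\label{QbQ}
\begin{aligned}
\{Q_I,\bQ^J\}={}&\delta_I^JH_0+\Delta_I{}^J+(\Delta_J{}^I)^\dagger\\
&+\left[\tfrac12\gamma_{mn}Z_{mn}+\cB_A^B\rho^A_B
+(W_A^B)_{mn}\,\gamma_n(\rho^A_B)^T\gamma_m^\dagger\right]_I{}^J,
\end{aligned}
\ee
where
\be\label{H0}
\begin{aligned}
H_0={}&-\tfrac12\{\nabla_A,\bn^A\}+\tfrac12\{\bu^A_m,u_{mA}\}
+\tfrac12R^{BD}_{AC}\,\nu^A_B\nu^C_D\\
&+\Big[\tfrac12F_{ABC}\,\bu^A_m\bar\gamma_m^{KL}\psi^B_K\psi^C_L
+\tfrac1{24}(\nabla_AF_{BCD})\,\epsilon^{IJKL}\psi^A_I\psi^B_J\psi^C_K\psi^D_L+{\rm h.c.}\Big].
\end{aligned}
\ee
We derive \p{QbQ} by sorting the terms according to fermion number, with $\psi$ counted as $+1$ and $\bpsi$ as $-1$. Terms of negative fermion number follow by conjugation. We use the antisymmetric matrices
$$
b_{A\,IJ}=F_{ABC}\psi^B_I\psi^C_J,\qquad \bar b^{A\,IJ}=\bF^{ABC}\bpsi_B^I\bpsi_C^J .
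$$

\emph{Fermion number 4.} The only term is
$$
\{D_I,\bar X^J\}=\tfrac16\epsilon^{JKLM}(\nabla_AF_{BCD})\,\psi^A_I\psi^B_K\psi^C_L\psi^D_M .
$$
Since $\nabla_AF_{BCD}$ is symmetric, the factor multiplying $\epsilon^{JKLM}$ is antisymmetric in $I,K,L,M$. The result is therefore $\delta_I^J$ times the $\psi^4$ term of \p{H0}.

\emph{Fermion number 2.} By \p{u2},
$$
\{D_I,\bar Y^J\}+\{Y_I,\bar X^J\}=\Delta_I{}^J+\bu^A_m\left(b_{A\,IK}\bar\gamma_m^{JK}
+\tfrac12\gamma_{mIK}\epsilon^{JKLM}b_{A\,LM}\right).
$$
Expand $b_A$ in the basis $\gamma_n$ and use $\gamma_n\gamma_m^\dagger+\gamma_m\gamma_n^\dagger=2\delta_{mn}$. The bracket becomes $\frac12\delta_I^J\bar\gamma_m^{KL}b_{A\,KL}$, which gives the $\psi^2$ term of \p{H0}.

\emph{Fermion number 0.} Substituting $\psi^A_I\bpsi^J_B=(\rho^A_B)_I{}^J+\frac12\delta^A_B\delta_I^J$, we get
\begin{align*}
\{D_I,\bar D^J\}&=-\tfrac12\delta_I^J\{\nabla_A,\bn^A\}
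+(\rho^A_B)_I{}^J\left(\cB_A^B+R^{BD}_{AC}\nu^C_D\right),\\
\{Y_I,\bar Y^J\}&=\left[\tfrac12\{\bu^A_m,u_{nA}\}\gamma_m\gamma_n^\dagger
+(W_A^B)_{mn}\,\gamma_n(\rho^A_B)^T\gamma_m^\dagger\right]_I{}^J .
\end{align*}
It remains to combine the curvature term with $\{X_I,\bar X^J\}$. Let $\Xi_I{}^J$ be the Weyl-ordered product $b_{A\,IK}\bar b^{A\,JK}$, and let $R=F_{ABC}\bF^{ABC}$. Wick's theorem for Weyl ordering, in which a contraction equals $\frac12$, gives
\be\label{wick}
\begin{aligned}
R^{BD}_{AC}\,(\rho^A_B)_I{}^J\,\nu^C_D&=-\Xi_I{}^J+\tfrac14R\,\delta_I^J,\\
\{X_I,\bar X^J\}&=\Xi_I{}^J-\tfrac12\delta_I^J\tr\Xi+\tfrac14R\,\delta_I^J .
\end{aligned}
\ee
In the first line the two single contractions cancel, because $R^{BD}_{AC}$ is symmetric in each pair of indices. The double contraction gives the constant. In the second line only odd numbers of contractions survive. One contraction gives the Weyl-ordered expression
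$$
-\tfrac14\epsilon_{IKLM}\epsilon^{JKNP}\,b_{A\,NP}\,\bar b^{A\,LM}=\Xi_I{}^J-\tfrac12\delta_I^J\tr\Xi .
$$
Three contractions give $2\cdot2^{-3}R\,\delta_I^J$, as one sees from $X_4=\bF^{ABC}\bpsi^1_A\bpsi^2_B\bpsi^3_C$.

The sum of the two lines of \p{wick} is $\frac12\delta_I^J(R-\tr\Xi)$. By the trace of the first line, this equals $\frac12\delta_I^JR^{BD}_{AC}\nu^A_B\nu^C_D$. This completes the derivation of \p{QbQ}.

\subsection{Closure conditions and Hamiltonian}\label{sC}

Our main result is the following.

\medskip\noindent
{\it The supercharges \p{Q} close if and only if there are a constant real symmetric $6\times6$ matrix $s$, a constant vector $\omega\in\mathbb{C}^6$, and a constant real operator $\theta$ on $V$ with $\Omega(\theta v,v')=\Omega(v,\theta v')$, such that}
\be\label{main}
\begin{array}{lc}
\nabla_Aq_m=\omega_m\,\partial_A\Pi, &\quad (a)\\[1.5mm]
{[\,\I\,\Omega(v,q_m),\,q_n]}=(s_{mn}+\delta_{mn}\theta)\,v\quad\mbox{for all }v\in V, &\quad (b)\\[1.5mm]
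\theta q_m=s_{mn}q_n, &\quad (c)\\[1.5mm]
\cB_{AB}=0,\quad \cB_A^B=g^{BC}\partial_A\bar\partial_C\Phi,\quad
\Phi=\I\,\Omega\big(\Pi,(\tr s+2\theta)\bar\Pi\big), &\quad (d)\\[1.5mm]
\omega_mq_n=\omega_nq_m . &\quad (e)
\end{array}
\ee
{\it In that case}
\be\label{SA}
\begin{gathered}
\{Q_I,\bQ^J\}=\delta_I^JH+\tfrac12(\gamma_{mn})_I{}^J\,T_{mn},\\
\{Q_I,Q_J\}=\omega_m\left(\gamma_{mJK}\,\rho_I{}^K+\gamma_{mIK}\,\rho_J{}^K\right),\\
[H,Q_I]=-\tfrac12(\tr s)\,Q_I+\omega_m\gamma_{mIJ}\bQ^J,
\end{gathered}
\ee
{\it where}
\be\label{HT}
H=H_0+\left(\cB_A^B-\tfrac12\delta_A^B\tr s\right)\nu^A_B,\qquad
T_{mn}=Z_{mn}+(s\Sigma+\Sigma s)_{mn}.
\ee

\medskip
Both \p{QQ} and the traceless part of \p{QbQ} are free of derivatives and at most quadratic in the fermions. We therefore begin by finding all even operators $\Lambda$ of this kind which satisfy $[\Lambda,\cQ]\subset\cQ$.

\medskip\noindent
\emph{Operators preserving $\cQ$.} The derivative part of $[\Lambda,Q_I]$ is $[\Lambda,\psi^A_I]\nabla_A$. It contains no $\bn$, so we must have
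$$
[\Lambda,Q_I]=a_I{}^JQ_J,\qquad [\Lambda,\psi^A_I]=a_I{}^J\psi^A_J
$$
with a constant numerical matrix $a$. This excludes $\bpsi\bpsi$ terms from $\Lambda$ and fixes its $\psi\bpsi$ part to be $\tr(a\rho)$. The same argument with $\bQ$ excludes $\psi\psi$ terms.

The terms cubic in the fermions require $[\tr(a\rho),X]=aX$. For traceless $a$ this holds by the invariance of $\epsilon_{IJKL}$. On the other hand, $[\tr\rho,X]=-3X$ and $X\not\equiv0$. Hence $a$ is traceless, and we can write $a=-\frac14\lambda_{mn}\gamma_{mn}$ with constant antisymmetric $\lambda$.

Let $\Lambda_0$ be the fermion-free part of $\Lambda$. The terms linear in the fermions require $\nabla_A\Lambda_0=0$ and, by \p{gam},
$$
[\Lambda_0,\bu^A_n]\,\gamma_n=\bu^A_l\left(a\gamma_l+\gamma_la^T\right)=\bu^A_m\lambda_{mn}\gamma_n .
$$
The commutator with $\bQ$ gives the same equations with $\bn$ and $u$. Thus $\Lambda$ preserves $\cQ$ if and only if
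\be\label{crit}
\Lambda=\Lambda_0+\tfrac12\lambda_{mn}\Sigma_{mn},\qquad
\nabla_A\Lambda_0=\bn^A\Lambda_0=0,\qquad [\Lambda_0,q_n]=q_m\lambda_{mn}.
\ee

\medskip\noindent
\emph{Necessity.} Suppose that \p{close} holds. We proceed in five steps.

{\bf 1.} Compare \p{QQ} with the first equation of \p{crit}. The $\psi\psi$ terms give $\cB_{AB}=0$. The $\psi\bpsi$ terms with $I=J$ give $\nabla_A\bu^B_m=\omega_m\delta_A^B$ with constants $\omega_m$. The $\bpsi\bpsi$ terms vanish precisely when $[\bu^A_m,\bu^B_n]\gamma_{mIK}\gamma_{nJL}$ is antisymmetric in $I,J$. This tensor is then antisymmetric in all of $I,J,K,L$. By \p{gam} and conjugation, this means
\be\label{uu}
[u_{mA},u_{nB}]=\delta_{mn}w_{AB}
\ee
for some operators $w_{AB}$.

{\bf 2.} The traceless part of \p{QbQ} has no $\psi\psi$ terms, so $\Delta_I{}^J=0$ for $I\neq J$. Given $J\neq K$, choose $I$ different from both. The coefficient of $\psi^A_I\psi^B_K$ shows that $u_B(\nabla_Aq_m)\bar\gamma_m^{JK}=0$. Together with step 1 and \p{u2}, we have
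$$
u_B(\nabla_Aq_m)=0,\qquad \bu^B(\nabla_Aq_m)=\omega_m\delta_A^B .
$$
By \p{u1}, this is (\ref{main}a).

{\bf 3.} The coefficient of $\nu^A_B$ in the traceless part of \p{QbQ} is $\frac14(W_A^B)_{mn}\gamma_{nm}$. It must vanish, so $W_A^B$ is symmetric in $m,n$. We trade $W$ and $\cB$ for new unknowns by the invertible substitution
\be\label{subst}
(W_A^B)_{mn}=(s_A^B)_{mn}+\delta_{mn}\chi_A^B,\qquad \cB_A^B=\tr s_A^B+2\chi_A^B .
\ee
Suppressing the indices $A,B$, we find from \p{gam} and \p{rho} that for symmetric $W$
$$
W_{mn}\gamma_n\rho^T\gamma_m^\dagger=\tfrac14(\tr W)\left(\nu-\gamma_{mn}\Sigma_{mn}\right)
+\tfrac12\gamma_{mn}(W\Sigma+\Sigma W)_{mn}.
$$
Hence the last two terms in the square bracket of \p{QbQ} add up to
\be\label{bil}
\left(\tfrac12\tr s_A^B+2\chi_A^B\right)\nu^A_B
+\tfrac12\gamma_{mn}\left(s_A^B\Sigma^A_B+\Sigma^A_Bs_A^B\right)_{mn}.
\ee
Note that $\chi$ has dropped out of the traceless part.

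A symmetric matrix $s$ is determined by the map $\sigma\mapsto s\sigma+\sigma s$ on antisymmetric matrices. Indeed, if this map vanishes on the elementary antisymmetric matrices, then $s$ is diagonal and $s_{mm}+s_{nn}=0$ for all $m\neq n$, so $s=0$. Comparing \p{bil} with \p{crit}, we conclude that $s_A^B=s\,\delta_A^B$ with a constant numerical matrix $s$. It is real because $W$ and $\cB$ are Hermitian.

{\bf 4.} Define $\Theta_{mn}$ by $[\I\Omega(v,q_m),q_n]=\Theta_{mn}v$. Its entries are Hermitian operators. By \p{u},
$$
[u_{mA},u_{nB}]=u_B(\Theta_{mn}\partial_A\Pi),\qquad
(W_A^B)_{mn}=\bu^B(\Theta_{mn}\partial_A\Pi).
$$
These relations and their conjugates determine $\Theta_{mn}$. From \p{u1}, \p{uu} and \p{subst} we obtain
\be\label{chi}
\Theta_{mn}=s_{mn}+\delta_{mn}\theta,\qquad \chi_A^B=\bu^B(\theta\,\partial_A\Pi),
\ee
with an operator-valued matrix $\theta$. The antisymmetry of the commutator gives $\Omega(\theta v,v')=\Omega(v,\theta v')$.

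Fix $n$ and take $m\neq n$. Up to constants, the entries of $\theta$ are commutators of components of $q_m$. These components have numerical commutators with $q_n$, so $\theta$ commutes with $q_n$ by the Jacobi identity. This holds for every $n$, so the entries of $\theta$ are real numbers. They are constant because $\nabla q_m$ is numerical. This proves (\ref{main}b). Substituting \p{chi} in \p{subst}, and using $g_{AB}=\I\Omega(\partial_A\Pi,\bar\partial_B\bar\Pi)$, gives (\ref{main}d).

{\bf 5.} An $SU(4)$ rotation makes $s$ diagonal, with eigenvalues $s_m$. Then $q_m$ commutes with $q_n$ for $m\neq n$, and \p{u1} gives $Z_{mn}=\I\Omega(q_m,q_n)$. The components of the traceless part of \p{QbQ} are $T_{mn}=Z_{mn}+(s_m+s_n)\Sigma_{mn}$, with no summation. By (\ref{main}b),
\be\label{Zq}
[Z_{mn},q_l]=\delta_{nl}(s_n+\theta)q_m-\delta_{ml}(s_m+\theta)q_n .
\ee
The last equation of \p{crit} requires this to equal $(s_m+s_n)(\delta_{nl}q_m-\delta_{ml}q_n)$. This is equivalent to (\ref{main}c).

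Finally, $\{Q_I,Q_J\}$ now has the form given in \p{SA}. Put $\hat\omega=\omega_m\gamma_m$ and $\hat q=q_m\gamma_m$. For $\xi\in\mathbb{C}^4$ we have $\xi^I\xi^J\{Q_I,Q_J\}=\tr(a\rho)$, with the traceless matrix $a=-2(\hat\omega\xi)\xi^T$ and with $\Lambda_0=0$. For these operators \p{crit} says $a\hat q+\hat qa^T=0$, that is,
\be\label{wedge}
(\hat q\,\xi)\wedge(\hat\omega\,\xi)=0\qquad\mbox{for all }\xi .
\ee
This condition is linear in $q$, so we may take components and matrix elements and treat $\hat q$ as numerical. Let $\omega\neq0$. Then $\hat q\xi=c(\xi)\hat\omega\xi$ whenever $\hat\omega\xi\neq0$. If $\hat\omega\xi$ and $\hat\omega\eta$ are independent, considering $\xi+\eta$ shows that $c(\xi)=c(\eta)$. The antisymmetric matrix $\hat\omega$ has rank at least two, so $c$ is constant and $\hat q=c\,\hat\omega$. Thus \p{wedge} is equivalent to (\ref{main}e).

\medskip\noindent
\emph{Sufficiency.} Assume \p{main}. Conditions (a), (b) and (d) give $\Delta=0$, $\nabla_A\bu^B_m=\omega_m\delta_A^B$, \p{uu} and \p{subst}. Using \p{bil}, we see that \p{QQ} and \p{QbQ} reduce to the first two lines of \p{SA}, with $H$ and $T_{mn}$ as in \p{HT}.

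If $\omega=0$, the operators $Z_{mn}$ are covariantly constant by (a). If $\omega\neq0$, they vanish by (e). The computations of step 5 then show that $T_{mn}$ and $\{Q_I,Q_J\}$ satisfy \p{crit}. In particular, for diagonal $s$,
\be\label{TQ}
[T_{mn},Q]=-\tfrac12(s_m+s_n)\gamma_{mn}Q .
\ee
Only $H$ remains. The Jacobi identity for $Q_J$, $\bQ^J$ and $Q_I$, summed over $J$, reads
$$
5[H,Q_I]+\tfrac12(\gamma_{mn})_I{}^J[T_{mn},Q_J]+[\{Q_I,Q_J\},\bQ^J]=0 .
$$
Since $\gamma_{mn}^2=-1$ for $m\neq n$, the second term is $\frac52(\tr s)Q_I$. The operators $\{Q_I,Q_J\}$ rotate $\bQ$ as they rotate $\bpsi$, so the third term is $-5\hat\omega_{IJ}\bQ^J$. This gives the last line of \p{SA}. Its conjugate gives $[H,\bQ^I]$, and the proof is complete.

\subsection{The three families of models}\label{sM}

We now solve \p{main}. Condition (d) is solved by the Abelian connection $\frac12(\partial-\bar\partial)\Phi$. With this connection, (a) is solved by
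\be\label{qsol}
q_m=q_m^0+\omega_m\Pi+\bar\omega_m\bar\Pi ,
\ee
where the $q_m^0$ are constant operators. For diagonal $s$, commuting (c) with $\Omega(v,q_m)$ gives $(\theta-s_m)(\theta+s_m)=0$ for each $m$. Therefore
\be\label{sq}
s^2=\mu^2,\qquad\theta^2=\mu^2
\ee
for a single real number $\mu$. This leaves three possibilities.

\medskip\noindent
{\bf I. Poincar\'e models: $\omega=0$, $\mu=0$.} Here $s=0$, $\theta^2=0$ and $\theta q_m=0$. The antisymmetric form $\Omega(v,\theta v')$ has some rank $2r$. Since ${\rm im}\,\theta\subset\ker\theta$, we have $2r\leq k$.

For $v\in\ker\theta$ the operators $\Omega(v,q_m)$ are central, hence constants. Condition (c) says precisely that they vanish for $v\in{\rm im}\,\theta$. For $v$ in a complement of $\ker\theta$, condition (b) says that they form $r$ canonical pairs for each $m$. The general solution thus has $12(k-2r)$ FI constants and $6r$ canonical pairs, which can be realized on Schwartz functions.

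The restriction of $\Omega$ to $\ker\theta$ has the kernel ${\rm im}\,\theta$. Hence $Z_{mn}=\I\Omega(q_m,q_n)$ depends on the FI constants alone, and \p{SA} is the $N=8$ Poincar\'e superalgebra with numerical central charges.

For $\theta=0$ we obtain the quantum version of the model of \cite{BKNS}, with the Hamiltonian \p{H0}. For $k\geq2$ there are further solutions. For example, take $\theta(y,p)=(0,\vartheta y)$ with any real antisymmetric $k\times k$ matrix $\vartheta$. Then the $y_m^A$ are constants and
\be\label{nc}
[p_{mA},p_{nB}]=\I\,\delta_{mn}\vartheta_{AB},\qquad \vartheta_{AB}\,y^B_m=0,\qquad
\Phi=2\I\,\vartheta_{AB}z^A\bz^B .
\ee
So a magnetic field is compatible with undeformed $N=8$ supersymmetry, provided that the electric FI parameters stop commuting. For $y_m=0$ one can view the $p_{mA}$ as momenta of {\bf (8,\;8,\;0)} multiplets in a constant magnetic field. General sigma models of those multiplets were studied in \cite{GPS}.

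\medskip\noindent
{\bf II. Massive models: $\omega=0$, $\mu>0$.} We can take $s_m=\mu$ for $m\leq d$ and $s_m=-\mu$ for $m>d$, where $0\leq d\leq6$. The eigenspaces $V_\pm$ of $\theta$, with eigenvalues $\pm\mu$, are $\Omega$-orthogonal. They are therefore symplectic, of dimensions $2r$ and $2(k-r)$ with $0\leq r\leq k$. Any such splitting of $V$ is allowed.

Condition (c) puts $q_m$ in $V_+$ for $m\leq d$ and in $V_-$ for $m>d$. In Darboux bases of $V_\pm$, condition (b) says that the components of the $q_m$ are independent canonical pairs with $[y,p]=\pm2\I\mu$. Hence a model exists for each of the $7(k+1)$ pairs $(d,r)$. It has $dr+(6-d)(k-r)$ additional bosonic coordinates. Its physical content is that of
$$
r\ \mbox{multiplets}\ {\bf (2+d,\;8,\;6-d)}\quad\mbox{and}\quad
k-r\ \mbox{multiplets}\ {\bf (8-d,\;8,\;d)},
$$
interacting through an arbitrary prepotential.

The operator $T_{mn}$ vanishes for $m\leq d<n$. By \p{Zq} and \p{TQ}, the others are $\pm2\mu$ times the generators of $so(d)\oplus so(6-d)$, which rotate the $q_m$ and the fermions together. They commute with $H=\frac14\{Q_I,\bQ^I\}$, and $[H,Q]=(3-d)\mu Q$. The superalgebras are:
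\begin{center}
\begin{tabular}{c|c|c}
$d$ & even part & superalgebra\\ \hline
$0,\,6$ & $u(1)\oplus so(6)$ & $su(4|1)$\\
$1,\,5$ & $u(1)\oplus so(5)$ & $osp(2|4)$\\
$2,\,4$ & $u(1)\oplus so(2)\oplus so(4)$ & $su(2|1)\oplus su(2|1)$\\
$3$ & $u(1)\oplus so(3)\oplus so(3)$ & $su(2|2)$
\end{tabular}
\end{center}
In the first row, \p{SA} is the standard form of $su(4|1)$. In the second, the superalgebra is simple and its odd part consists of two $so(5)$ spinors of opposite charge. This identifies it as $osp(2|4)$ \cite{Kac}, in the real form with compact even part. In the third row, $\gamma_{mn}T_{mn}$ commutes with the $so(2)$ generator $\gamma_{12}$ or $\gamma_{56}$. The $Q_I$ then split into two doublets, which generate two commuting copies of $su(2|1)$. In the last row the $Q_I$ form a bi-doublet and $H$ is central.

Two members of this family can be compared with the literature.
\begin{itemize}
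\item For $(d,r)=(0,k)$ or $(6,0)$ we have $q_m=0$ and $\cB_A^B=\beta\delta_A^B$ with $\beta=\mp4\mu$. This is the Landau problem of \cite{ILS3,INSS}. The Zeeman coefficient $\beta/4$ in \p{HT} and the charge $-3\beta/4$ of $Q$ agree with \cite{INSS}.
\item For $k=r=1$ and $d=6$, put $m=4\mu$. The charge of $Q$ is $-3m/4$, the coefficient of $\nu^A_A$ is $5m/4$, and the six oscillators have frequency $m/2$. These are the values in the special K\"ahler {\bf (8,\;8,\;0)} model of \cite{ILS2}.
\end{itemize}
In addition, the case $k=r=1$, $d=3$ has the content and the superalgebra of the {\bf (5,\;8,\;3)} model of \cite{ILS1}.

\medskip\noindent
{\bf III. Oscillator models: $\omega\neq0$.} By (a), the $q_m$ do not all vanish identically. They are Hermitian and, by (e), proportional to $\omega_m$. So $\omega$ is a complex multiple of a real vector. After a rotation, only its first component is nonzero, and we denote that component by $\omega$. Then $q_2=\ldots=q_6=0$.

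Condition (b) with $n\geq2$ and condition (c) with $m=1$ give
$$
\theta=\mu,\qquad s=\mu\,{\rm diag}(1,-1,-1,-1,-1,-1),
$$
where $\mu$ is any real number. The remaining condition is $[y^A,p_B]=2\I\mu\,\delta^A_B$ for the components of $q_1^0$ in \p{qsol}.

The operators $\{Q_I,Q_J\}$ span the $so(5)$ generated by $\Sigma_{mn}$ with $m,n\geq2$. It contains all $T_{mn}$ and commutes with $H$. By \p{SA},
$$
[H,[H,Q_I]]=\left(4\mu^2+|\omega|^2\right)Q_I .
$$
So $\cQ$ again splits into two $so(5)$ spinors of opposite nonzero charge, and the superalgebra is $osp(2|4)$.

At $\mu=0$ the vector $q_1^0=(y^A,p_A)$ is numerical. There is no magnetic field, and the variables are exactly those of \cite{BKNS}. From \p{u} and \p{qsol} we find $u_{1A}=\bar\omega\,\partial_A\cK$, where
\be\label{K}
\cK=\bz^AF_A+z^A\bF_A+f+\bar f,\qquad
\bar\omega f=\omega\left(z^AF_A-2F\right)+y^AF_A+\I p_Az^A .
\ee
Since $f$ is holomorphic, $\cK$ is a K\"ahler potential for $g$. The scalar potential in \p{H0} is
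\be\label{osc}
\bu^A_1u_{1A}=|\omega|^2\,g^{AB}\,\partial_A\cK\,\bar\partial_B\cK .
\ee
This is the K\"ahler oscillator of \cite{BN}. With the K\"ahler potential \p{K} it has eight supercharges for every $F$. For instance, $F=z^3/6$, real $\omega$ and $q_1^0=0$ give the metric $z+\bz$ and the potential $\frac14\omega^2(z+\bz)^3$.

\medskip
We end this section with three consequences of the classification.

First, let $E$ be finite-dimensional. The trace of (\ref{main}b) over $E$ gives $s_{mn}+\delta_{mn}\theta=0$, so $\theta$ is a number and (\ref{main}c) becomes $\theta q_m=0$. Hence either $q_m=0$ or $s=\theta=0$. Without additional bosonic coordinates there are therefore exactly three systems: the model of \cite{BKNS}, the $su(4|1)$ Landau problem, and the oscillator \p{osc}. In particular, a potential and a magnetic field cannot then be present together, and $su(2|2)$ does not occur. Non-Abelian field strengths are excluded by (\ref{main}d) for every $E$.

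Second, the duality of \cite{BKNS} extends to all three families. The metric, the tensor $F_{ABC}=-\I\Omega(\partial_A\Pi,\partial_B\partial_C\Pi)$, the forms $u_{mA}$ and the function $\Phi$ are all symplectic products. The supercharges are therefore unchanged under
$$
\Pi\to S\Pi,\qquad q_m\to Sq_m,\qquad \theta\to S\theta S^{-1},\qquad S\in Sp(2k,\mathbb{R}),
$$
with $\psi^A_I$ transforming as $dz^A$ under the resulting change of special coordinates.

Third, \p{Q} omits only two structures linear in the fermions. They are $P_{A\,I}{}^J\psi^A_J$ with traceless $P_A$, and $U^A_{IJ}\bpsi_A^J$ with symmetric $U^A$. Suppose they are added, with ordinary functions as coefficients. Then $\{Q_I,Q_J\}$ acquires the term $2U^A_{IJ}\nabla_A$. The traceless part of $\{Q_I,\bQ^J\}$ acquires $-P_{A\,I}{}^J\bn^A$ and the conjugate term with $\nabla_A$. Under \p{close}, the commutator of such an operator with $H$ is a linear combination of anticommutators. Its second-order part is then a constant multiple of the Laplacian, so the corresponding vector field is a homothety. Consequently, if $g$ has no Killing or homothetic vector field, then $P=U=0$. For such a metric and $E=\mathbb{C}$, the three systems just listed exhaust \emph{all} closing deformations of the free supercharges by derivative-free terms linear in the fermions.

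\section{Summary and conclusions}

We have constructed the quantum supercharges and Hamiltonian of $2k$-dimensional $N=8$ SQM on a special K\"ahler manifold, with operator-valued FI terms and a gauge field. For every non-flat metric, closure is equivalent to the conditions \p{main}, whose solutions form three families. The model of \cite{BKNS} is the case $s=\theta=\omega=0$. The other solutions include Poincar\'e supersymmetric models with non-commuting FI parameters, massive models with four different superalgebras, and an $osp(2|4)$ K\"ahler oscillator.

The classification concerns supercharges of the form \p{Q}. On a flat target all our models still exist, but there may be others. On a target with homotheties, the terms $P$ and $U$ may give further solutions, which we have not classified.

Our results are also local. A complete special K\"ahler manifold of rigid type is flat \cite{Lu}, so the spectral problem requires a study of boundary conditions, which we have not undertaken. Off-shell superfield descriptions of the $osp(2|4)$ and $su(2|1)\oplus su(2|1)$ models remain to be found as well.

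\end{document}
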